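# Denser LDPC-cat codes and the optimal overhead of local phase-flip codes in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memory made of cat qubits needs only a classical code against phase-flips. The LDPC-cat codes of Ruiz *et al.* use weight-4 stabilizers within 3×3 windows. They reach rate 1/4 at distance 22, an overhead reduction $kd/n=5.5$ over the repetition code. We improve on these codes under the same constraints. First, we give explicit planar codes with asymptotic rate 2/7 at distance 24, and rate 1/4 at distance 28, so that $kd/n$ tends to 6.86 and 7. The distances are proved analytically and persist under circuit-level phase-flip noise. The first family lowers the cost of a large memory from seven to six cat qubits per logical qubit, ancillas included, and it corrects one more fault. Second, we determine the best possible overhead reduction to leading order. For stabilizers within $r\times r$ windows it is $(1+o(1))(r-1)\sqrt{2d}$, and a Tanner graph of degree four attains it. This fixes the constant in the classical Bravyi–Poulin–Terhal bound for binary linear codes in 2D.

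## I. Introduction

Error correction accounts for most of the qubits of a fault-tolerant processor. Cat qubits reduce this cost by suppressing bit-flips in hardware, which leaves an essentially classical coding problem. For classical $[n,k,d]$ codes with local checks in 2D, Bravyi, Poulin and Terhal (BPT) proved $k\sqrt d=O(n)$ [2]. The factor $kd/n$, which equals one for repetition codes, may therefore grow as $\sqrt d$.

Ruiz, Guillaud, Leverrier, Mirrahimi and Vuillot [1] turned this possibility into an architecture. By a computer search over cellular automaton codes with weight-4 checks in 3×3 windows, they found a planar $[4k+29,k,22]$ family. LDPC-cat memories have since been reviewed in [3] and used in compilations of Shor's algorithm [4] and of quantum chemistry [5]. Other work has added protection against bit-flips [6,7]. We know of no later improvement of the parameters of [1] under the same constraints.

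A separate line of work concerns large distances. Yoshida approached the BPT scaling with fractal codes [8]. Baspin [9] and, independently, Lin, Wills and Hsieh [10] attained it up to constant factors. These results do not say how large $kd/n$ can be for a prescribed window, or whether low-weight checks cost anything.

Our main results address both regimes. For practical distances, we construct the codes of Table I. For large distances, we prove that the optimum for 3×3 windows is asymptotic to $\sqrt{8d}$, with or without the restriction to weight four.

| Rate | Cat qubits per logical qubit | $d$ in [1] | $d$ here | $kd/n$ in [1] | $kd/n$ here |
|---|---|---|---|---|---|
| 1/3 | 5 | 12 | **13** | 4 | **4.33** |
| 2/7 | 6 | 16 | **24** | 4.57 | **6.86** |
| 1/4 | 7 | 22 | **28** | 5.5 | **7** |

*Table I. Codes with checks of weight at most four in 3×3 windows, in the limit of many logical qubits. Qubit counts include one ancilla per independent check.*

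Our patches have a larger boundary than the strips of [1], so the qubit saving starts near $k=650$. We do not improve the figure of 758 cat qubits for $k=100$. All our results are analytical, and we give no numerical estimate of logical error rates.

Section II presents the explicit codes and Section III the asymptotic optimum. Section IV treats syndrome extraction and gates, and Section V counts the qubits of a finite chip. The two longer proofs are in the appendices.

## II. Local phase-flip codes of higher rate and distance

We identify a phase-flip code with a binary linear code. Its parity checks are the $X$-type stabilizers, and its codewords are the supports of the logical $Z$ operators. We write $|\cdot|$ for the Hamming weight.

*Layout.* Each cell $(i,j)\in\mathbb Z^2$ holds four data qubits: $a_{i,j}$ at the site $(2i+1,2j+1)$, $b_{i,j}$ at $(2i+1,2j)$, $c_{i,j}$ at $(2i,2j)$ and $f_{i,j}$ at $(2i,2j+1)$. Its three checks are

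$$c_{i,j}+a_{i,j}+a_{i-1,j}+a_{i,j-1}=0,\tag{1}$$
$$c_{i,j}+b_{i-1,j}+b_{i,j-1}+b_{i-1,j-1}=0,\tag{2}$$
$$c_{i,j}+c_{i-1,j}+f_{i,j}+f_{i-1,j-1}=0.\tag{3}$$

They lie in the 3×3 windows centred at $(2i,2j)$, $(2i,2j-1)$ and $(2i-1,2j)$, respectively. No qubit belongs to more than four checks.

Checks (1) and (2) are Newman–Moore triangles [11] of opposite orientations, tied to a common qubit. Their sum is a hexagonal check of the colour code [12]. Check (3) is an accumulator, as in repeat–accumulate codes [13], running along the *diagonal* $D=i-j$.

*Free diagonals.* To raise the rate, we declare some diagonals *free*, and delete both $f_{i,j}$ and check (3) on them. Our main choice of free diagonals is

$$\mathcal K=\{0,2,4,5,7,9\}+12\mathbb Z .\tag{4}$$

If a fraction $\varphi$ of the diagonals is not free, a cell has on average $3+\varphi$ qubits and $2+\varphi$ checks. Section V gives planar patches that attain the corresponding rate $1/(3+\varphi)$.

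*Codewords.* As is usual for translation-invariant codes [14], we write a finitely supported configuration as Laurent polynomials over $\mathbb F_2$, for example $a=\sum a_{i,j}x^iy^j$. Put $S=1+x+y$ and $T=x+y+xy$. Checks (1) and (2) read $c=Sa=Tb$. Since $S$ and $T$ are coprime, their solutions are

$$a=Tv,\qquad b=Sv,\qquad c=STv,\tag{5}$$

for an arbitrary Laurent polynomial $v$. Check (3) makes $f$ the running sum of $(1+x)c$ along each non-free diagonal. A finitely supported $f$ therefore exists if and only if

$$(1+x)STv\ \text{ has even weight on every non-free diagonal,}\tag{6}$$

and it is then unique.

*Distances.* Our first result is the following.

> The least weight of a nonzero, finitely supported codeword is **13** if every diagonal is free, **24** if the set of free diagonals is $\mathcal K$, and **28** if no diagonal is free.

The first value follows from Newton polygons. The Newton polygon of a polynomial is the convex hull of its exponents. By Ostrowski's theorem, the polygon of a product is the Minkowski sum of the polygons of its factors, so it inherits all their edge directions. The polygons of $S$ and $T$ are triangles and that of $ST$ is a hexagon. For $v\ne0$ this gives

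$$|a|\ge3,\qquad |b|\ge3,\qquad |c|\ge6.\tag{7}$$

All three weights have the parity of $|v|$. Their sum is thus at least $3+3+7$ or $4+4+6$, and $v=1$ attains 13.

Condition (6) eliminates the light solutions of (5). Appendix A proves that it raises the distance to 24 or 28.

## III. Optimal overhead reduction at large distance

Fix $r\ge2$. Consider binary linear codes whose qubits occupy distinct sites of $\mathbb Z^2$ and whose checks each fit in an $r\times r$ window. Let $\eta_r(d)$ be the supremum of $kd/n$ over such codes of distance at least $d$. Define $\eta_r^{(4)}(d)$ in the same way, but require checks of weight at most four and at most four checks per qubit. Our second result is

$$(r-1)\sqrt{2d}\,\bigl(1-O(d^{-1/12})\bigr)\ \le\ \eta^{(4)}_r(d)\ \le\ \eta_r(d)\ \le\ (r-1)\sqrt{2d}+\log_2(2d).\tag{8}$$

*Upper bound.* We combine the partition argument of [2] with Plotkin's averaging argument. Put $s=r-1$ and $h=\lceil\sqrt{2d}\,\rceil-1$. Cover the plane periodically with $h\times h$ blocks separated by corridors of width $s$. Averaging over translations gives a placement for which the fraction of qubits in the corridors is at most

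$$1-\frac{h^2}{(h+s)^2}\le\frac{2s}{h+s}\le\frac{2s}{\sqrt{2d}}.$$

No check meets two blocks. The subcode vanishing on the corridors is therefore a direct sum of codes supported on single blocks.

Consider a nonzero summand, of length $n_B$ and dimension $k_B$. We have $d\le n_B\le h^2<2d$, so there are at most $n/d$ such summands. Adding the weights of all its words gives $d(2^{k_B}-1)\le n_B2^{k_B-1}$, and hence $2^{k_B}\le2d$. It follows that

$$k\le\frac{2sn}{\sqrt{2d}}+\frac nd\log_2(2d),$$

which is the upper bound in (8).

*Lower bound.* To match this argument, a code must carry nearly $s$ bits per unit length across both horizontal and vertical cuts. Its words must also fill half of the region they occupy. The square plaquette check is suited to both tasks, because its solutions $\mathsf V(i)+\mathsf H(j)$ let vertical and horizontal signals cross at full density.

In Appendix B we interleave $s^2$ plaquette lattices. Thin strips, of vanishing relative area, add random linear functions of the logical bits to the signals. This is an existence proof, and it approaches the limit only at distances far beyond practical ones.

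For $r=2$ the construction has at most one check per plaquette. Thus $kd/n\sim\sqrt{2d}$ is attainable on the nearest-neighbour layout of the surface code, with no crossing couplers.

## IV. Fault-tolerant syndrome extraction and logical gates

*Syndrome extraction.* Our Tanner graphs are bipartite with degree at most four, so by König's theorem their edges can be coloured with four colours. A round therefore has the same depth as in [1]. It consists of preparing the ancillas in $|+\rangle$, applying four layers of CNOT gates controlled by the ancillas, and measuring the ancillas in the $X$ basis.

A $Z$ error never propagates from a control to a target. In the circuit-level phase-flip models of [1], each fault thus adds at most one data error. In a memory experiment closed by a perfect round, an undetected logical error is a nonzero codeword, so it requires at least $d$ faults. By linearity, a decoder that minimizes the number of faults corrects any $\lfloor(d-1)/2\rfloor$ of them. This is 11 for $d=24$ and 13 for $d=28$, against 10 for $d=22$.

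Ref. [1] models the logical bit-flip probability as proportional to the number of CNOT gates per round and per logical qubit. This number is at most $4(n-k)/k$, which falls from 12 to 10 when the rate rises from 1/4 to 2/7.

*Logical gates.* The universal gate set of [1] uses a second layer of repetition codes. It couples this layer to the memory through two primitives, both of which are available here. Choose an information set, that is, $k$ positions on which the code projects bijectively. Each position defines a weight-one $X_L$. The matching $Z_L$ is the codeword equal to one there and zero on the rest of the information set.

The first primitive is a transversal CNOT from the support of $Z_L$ to a repetition code that covers it. In the $X$ basis, it adds the codeword $Z_L$, multiplied by the repetition bit, to the memory word. This is the logical CNOT. A fault still leaves at most one error in each block, so the distance is preserved.

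The second primitive measures $X_L$, alone or jointly with a repetition-code qubit of distance at least $d$, during $d$ successive rounds. Suppose that fewer than $d$ faults occur, that no check is violated and that all $d$ outcomes agree. Some round is then free of faults. In that round the error on each block is a codeword of weight below $d$, hence zero, so the common outcome is correct.

The supports of the $Z_L$ may extend across the patch. We have not evaluated what this costs in routing, parallelism or bit-flips during gates, and the counts below concern the memory only.

## V. Towards a finite chip

*Open boundaries.* Keep a finite set of qubits, and truncate every check to that set. A word of the resulting code, extended by zeros, is a codeword of the infinite code. Truncation therefore cannot lower the distance.

We keep the qubits needed for all $v$ supported in an $L\times H$ rectangle of cells. By (5), $a$ and $b$ each need $(L+1)(H+1)-1$ qubits, and $c$ needs $(L+2)(H+2)-2$. These add up to $3LH+4L+4H+2$.

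The polynomial $(1+x)c$ lies in an $(L+3)\times(H+2)$ rectangle with its lower-left and upper-right corners removed. This region has $L+H+4$ diagonals, and the running sum $f$ vanishes on the last cell of each. If no diagonal is free, $f$ therefore needs $LH+L+2H$ qubits. Every multiple of $1+xy$ satisfies (6), so we obtain

$$n=4LH+5L+6H+2,\qquad k\ge(L-1)(H-1),\qquad d\ge28.\tag{9}$$

The sets $\mathcal K$ and $\mathcal K+6$ are complementary, and they define the same infinite code up to translation. For one of the two, at most half of the $f$ qubits remain. Inspection of one period shows that any $t$ consecutive diagonals include at most $t/2+1$ non-free ones. Each of these imposes one linear condition on $v$. Hence

$$n\le\frac{7LH+9L+10H+4}{2},\qquad k\ge LH-\frac{L+H}{2}-3,\qquad d\ge24.\tag{10}$$

*Footprint.* With one ancilla per independent check, the memory has $2n-k$ cat qubits. For $L=H$, Eq. (10) gives $n<4k+29$ as soon as $L\ge26$, where $k\ge647$. From that size on, our patches have both fewer qubits and a larger distance than the family of [1].

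Table II gives two instances. Their sizes are set by the 1433 logical qubits used for RSA-2048 in [4] and the 6214 used in [1].

| Code | $n$ | $k$ | $d$ | Cat qubits | $kd/n$ |
|---|---|---|---|---|---|
| Ref. [1] | 5765 | 1434 | 22 | 10 096 | 5.47 |
| Eq. (10), $41\times36$ | ≤ 5532 | ≥ 1435 | 24 | **≤ 9629** | ≥ 6.22 |
| Ref. [1] | 24 885 | 6214 | 22 | 43 556 | 5.49 |
| Eq. (10), $84\times75$ | ≤ 22 805 | ≥ 6218 | 24 | **≤ 39 392** | ≥ 6.54 |

*Table II. Planar memories, with all boundary qubits counted.*

## VI. Conclusion

We have constructed phase-flip codes that exceed the distance-22 LDPC-cat family in both asymptotic rate and distance, with the same check weight, window and circuit depth. We have also shown that the optimal overhead reduction is asymptotic to $(r-1)\sqrt{2d}$. At leading order it depends on the range of the checks, and weights above four bring no advantage.

Three practical questions remain open: cheaper boundaries for memories of about a hundred logical qubits, the logical error rate under an efficient decoder, and the compilation of gates on a two-dimensional patch.

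## Appendix A: Proof of the distances 24 and 28

### 1. Diagonal coordinates

Substitute $x=qz$ and $y=q/z$. This preserves weights, and the exponent of $z$ is the diagonal index. Write $v=\sum_Dv_Dz^D$ with $v_D\in\mathbb F_2[q^{\pm1}]$, and put $\pi=q+q^{-1}$. Up to monomial factors, the polynomials $a$, $b$, $c$ and $g=(1+x)c$ have the components

$$
\begin{aligned}
a_D&=v_{D-1}+qv_D+v_{D+1},\\
b_D&=v_{D-1}+q^{-1}v_D+v_{D+1},\\
c_D&=v_D+\pi v_{D-1}+v_{D-2}+\pi v_{D-3}+v_{D-4},\\
g_D&=c_D+qc_{D-1}.
\end{aligned}\tag{A1}
$$

In particular, $a_D+b_D=\pi v_D$, and

$$g=(1+q^{-1}z+q^2z^2+q^{-1}z^3+q^2z^4+qz^5)\,v.$$

The word $f$ is nonzero on every non-free diagonal where $g_D\ne0$. We set $W=|a|+|b|+|c|$.

A bar denotes evaluation at $q=1$, which records the parity of each diagonal. Condition (6) says that

$$\bar g=\Phi\bar v,\qquad \Phi=1+z+\dots+z^5,$$

is supported on the free diagonals.

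We allow any nonzero $v\in\mathbb F_2[q^{\pm1},z^{\pm1}]$ and any translate of $\mathcal K$, so that $v$ may be multiplied by monomials. Each of the maps $q\mapsto q^{-1}$ and $z\mapsto z^{-1}$ preserves $W$. Their composition, which we call the *mirror*, also preserves $g/v$ up to a monomial. Since $9-\mathcal K=\mathcal K$, the mirror is a symmetry of the whole problem.

### 2. Words with $\bar v=0$

Let $\nu(\cdot)$ count the nonzero diagonals of a polynomial. Every diagonal now has even weight, so

$$W\ge2\,[\nu(a)+\nu(b)+\nu(c)].$$

With the exponent of $z$ as abscissa, the upper boundary of the Newton polygon of $c$ has edges of slopes $1$, $0$ and $-1$. Hence $\nu(c)\ge4$.

Let $0$ and $J$ be the first and last nonzero diagonals of $v$.

If $J=0$, then $\nu(a)=\nu(b)=3$ and $\nu(c)=5$, so $W\ge22$. Moreover, $g$ is nonzero on six consecutive diagonals. As $\mathcal K$ contains no three consecutive integers, $|f|\ge2$.

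If $J\ge1$, we claim that $W\ge24$. This is clear when $\nu(a)+\nu(b)\ge8$. Both $a$ and $b$ are nonzero on the diagonals $-1$ and $J+1$, and at least one of them is nonzero wherever $v_D\neq0$. Thus $\nu(a)+\nu(b)\ge\nu(v)+4$. This bound gains one at diagonal $0$ unless $v_1=q^{\pm1}v_0$, and one at diagonal $J$ unless $v_{J-1}=q^{\pm1}v_J$.

Therefore $\nu(a)+\nu(b)\le7$ forces $J\in\{1,2\}$, with $v/v_0$ having a single monomial on each of its $J+1$ diagonals. Evaluating $c/v_0$ at $q=1$ then gives $\Phi$ or $1+z+z^3+z^5+z^6$. So $\nu(a)+\nu(b)+\nu(c)$ is at least $6+6$ or $7+5$, which proves the claim.

If no diagonal is free, (6) forces $\bar v=0$, that is, $v=(1+xy)u$. Then $f=(1+x)STu$ has weight at least 6 by (7), and the total weight is at least 28.

The word $v=1+xy$ has $(|a|,|b|,|c|)=(6,6,10)$. Its $f$ part has weight one on each non-free diagonal among six consecutive ones. It attains 28 when no diagonal is free. It attains 24 for $\mathcal K$ when these six diagonals are $0,\dots,5$.

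It remains to treat the free set $\mathcal K$ with $\bar v\ne0$.

### 3. Words with $\bar v\neq0$: reduction to three cases

We view $\bar v$ as a binary string whose first one is at $D=0$.

*Forbidden ends.* The first six digits of $\bar g$ are the partial sums of $\bar v$. If $\bar v$ began with $100$ or $10101$, then $\bar g$ would begin with $111$ or $11001$. Neither fits in $\mathcal K$, whose only adjacent residues are 4 and 5, and which contains neither 6 nor 8. The reversed patterns are likewise forbidden at the other end.

*A congruence.* Put $\Psi=1+z+\dots+z^4$, so that $\Phi\Psi=1+z^2+z^4+z^5+z^7+z^9$. Modulo $1+z^6$ we have $\bar g\equiv|\bar v|\,\Phi$. Each class modulo 6 contains exactly one free class modulo 12. Hence $\bar g\equiv|\bar v|\,z^j\Phi\Psi$ modulo $1+z^{12}$, for some $j$. Dividing by $\Phi$ gives

$$\bar v\equiv|\bar v|\,z^j\Psi\pmod{(1+z)(1+z^6)}.\tag{A2}$$

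If $|\bar v|$ is even, the string therefore has length at least 8. If $|\bar v|$ is odd, its ones meet at least five classes modulo 6.

*Marked diagonals.* Put $\omega_D=|a_D|+|b_D|$. This number is even and at least $|\pi v_D|$. Call $D$ *marked* if $\bar v_D=1$ or $\bar v_{D-1}\ne\bar v_{D+1}$. By (A1), $\omega_D\ge2$ on every marked diagonal.

Split $\bar v$ into *clusters*, separated by runs of two or more zeros. The number of marked diagonals is

$$N=|\bar v|+2\times(\text{number of clusters}).$$

We may thus write

$$W=2N+E+|c|,\tag{A3}$$

where the excess $E\ge0$ is even, $|c|\ge6$, and $|c|\equiv|\bar v|\pmod 2$.

If $N\ge9$, then $W\ge24$. The forbidden ends and (A2) leave three cases with $N\le8$:

- (i) one cluster of weight 5, with $N=7$;
- (ii) one cluster of weight 6, with $N=8$;
- (iii) two clusters of weight 2 each, with $N=8$.

### 4. In these cases, $E=0$ implies $|c|\ge8$

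If $E=0$, then $\omega_D=2$ on marked diagonals. On unmarked ones $a_D=b_D=0$, so $v_D=0$ and $v_{D-1}=v_{D+1}$. It follows that $v_D=0$ for $D<0$. Since $\omega_{-1}=2|v_0|$, we may normalize $v_0=1$, and then $c_0=1$.

We bound $\mu=|c_0|+|c_1|+|c_2|+|c_3|$ for each possible beginning of $\bar v$.

- *Beginning* $1100$. Then $\bar c$ begins with $1111$, so $\mu\ge4$.
- *Beginning* $1101$. Then $\bar c$ begins with $111$. Diagonal 2 is unmarked, so $v_2=0$, $v_3=v_1$ and $c_3=\pi$. Hence $\mu\ge5$.
- *Beginning* $111$. As $|v_1|$ is odd, $\omega_0=|q+v_1|+|q^{-1}+v_1|=2$ forces $v_1=q^{\pm1}$. By symmetry take $v_1=q$. Then $c_1=q^{-1}$, and $c_2=v_2+q^2$ has even weight. If $c_2\neq0$, then $\mu\ge4$. Otherwise $v_2=q^2$ and $\omega_2=|q+q^3+v_3|+|v_3|=2$. Either $|v_3|$ is odd or diagonal 3 is unmarked, so $v_3\in\{0,q,q^3\}$. Then $c_3=v_3+q^3+q+q^{-1}$ has weight at least 2, and again $\mu\ge4$.
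- *Beginning* $101$. Diagonal 1 is unmarked, so $v_1=0$, $v_2=1$ and $(c_1,c_2,c_3)=(\pi,0,v_3)$. This gives $\mu\ge4$ for $1011$. It gives $\mu\ge3$ for $10100$, which occurs only in case (iii).

The same bounds hold for the last four diagonals of $c$, and $c$ spans at least nine diagonals. This proves $|c|\ge8$ in cases (i) and (ii).

In case (iii), $|c|$ is even. The value 6 would require both clusters to be $101$, with $c$ supported on its first two and last two diagonals. Then $c$ spans at least twelve diagonals, so $c_3=c_4=c_5=0$. By (A1), $v_3=v_4=0$ and $v_5=\pi$. Hence $\omega_4=4$, which contradicts $E=0$.

Equation (A3) now gives $W\ge24$ in cases (ii) and (iii), whether $E=0$ or $E\ge2$. In case (i), $|c|$ is odd and it gives $W\ge23$.

### 5. Weight 23 does not occur

Suppose that $W=23$ and $f=0$ in case (i). Then $E\le2$ and $|c|\le9$.

If $v$ extended beyond an end of $\bar v$, its extreme diagonal would have even weight. The next diagonal outward would be unmarked with $\omega_D\ge4$, so $E\ge4$. An extreme diagonal of weight at least 3 also gives $E\ge4$. Hence $v$ has the same extent as $\bar v$, and both its extreme diagonals are monomials. We take $v_0=1$.

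The string $\bar v$ has at most one internal zero. Indeed, three or four zeros would create a forbidden end. With two zeros, its first and last ones would be congruent modulo 6, contrary to (A2). Up to the mirror, three strings remain:

| $\bar v$ | $\bar c$ | $\bar g$ |
|---|---|---|
| 110111 | 1110011011 | 10010101101 |
| 111101 | 1100011001 | 10100101011 |
| 11111 | 110010011 | 1010110101 |

Twelve consecutive diagonals contain exactly six free ones, and each $\bar g$ in the table has six ones. Every displayed zero of $\bar g$ therefore lies on a non-free diagonal. Since $f=0$, we have $c_D=qc_{D-1}$ at each of these positions. In all three rows this gives $c_1=q$, hence $v_1=q^{-1}$ and $v_2=c_2+q^{-2}$.

*String* $110111$. Here $c_2=q^2$, so $v_2=\pi^2$. The unmarked diagonal 2 has $\omega_2\ge|\pi^3|=4$, which contradicts $E\le2$.

*String* $111101$. The components $c_2$, $c_3$ and $c_4$ have the same even weight. They must vanish, since otherwise $|c|\ge11$. By (A1), $v_3=q+q^{-1}+q^{-3}$ and $v_4=q^2+q^{-4}$. The unmarked diagonal 4 has $\omega_4\ge|\pi v_4|=4$, again a contradiction.

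*String* $11111$. The weights $|c_2|=|c_3|$ and $|c_5|=|c_6|$ are even. One of these pairs vanishes, since otherwise $|c|\ge13$. Using the mirror, assume $c_2=c_3=0$, so that $v_3=q+q^{-1}+q^{-3}$. But $c_8=qc_7$ gives $v_3=qv_4$, which is a monomial.

Every nonzero codeword therefore has weight at least 24. ∎

## Appendix B: Codes attaining the optimal overhead reduction

Fix $s=r-1$ and $\lambda=s^2$. For a large integer $w$, put

$$\kappa=w^2,\qquad M=w^3,\qquad m=w^4-w^3,\qquad \ell=\kappa(w+1)+w^4+1.$$

Implicit constants depend only on $r$.

### 1. One layer

A layer is an $M\times M$ array of $\ell\times\ell$ tiles. Each tile has $\kappa$ unconstrained sites, called *seeds*, which hold a vector $u\in\mathbb F_2^\kappa$.

Every other site has one *rule*. A rule is a check equating that bit to the sum of some of its left, lower and lower-left neighbours, written $\leftarrow$, $\downarrow$ and $\swarrow$. Sites outside the array count as zero. The *plaquette rule* is the sum of all three neighbours. The rules determine every bit from the seeds.

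Inside a tile we use coordinates $-\kappa(w+1)\le i,j\le w^4$. A nonnegative coordinate is a *rail* if it is a multiple of $w$, and a *wire* otherwise. There are $m$ wires, in groups of $w-1$. We extend vectors of $\mathbb F_2^m$ by zero on the rails.

Let $A$ and $B$ be any $m\times\kappa$ binary matrices. Suppose that the row below the tile carries $\mathsf V_{\rm in}\in\mathbb F_2^m$ on $i\ge0$, and that the column to its left carries $\mathsf H_{\rm in}\in\mathbb F_2^m$ on $j\ge0$. We choose rules so that the bit at $(i,j)$, for $i,j\ge0$, is

$$\mathsf V(i)+\mathsf H(j),\qquad\text{where}\quad \mathsf V=\mathsf V_{\rm in}+Bu,\quad \mathsf H=\mathsf H_{\rm in}+Au.\tag{B1}$$

*Corner $i,j<0$.* For $1\le t\le\kappa$, put $\gamma_t=-t(w+1)$ and place the seed $u_t$ at $(\gamma_t,\gamma_t)$. The corner sites to its right use the rule $\leftarrow$, and those above it use $\downarrow$. These L-shaped paths are disjoint. All other corner sites are set to zero.

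*Strip $i\ge0$, $j<0$.* The rows $\gamma_t,\dots,\gamma_t+w$ serve the seed $u_t$. The row just below them vanishes on the rails.

1. In row $\gamma_t$, the site $i=0$ uses $\leftarrow$ and the other sites use the plaquette rule. This adds $u_t$ to every column, so each rail now holds $u_t$.
2. In row $\gamma_t+h$, for $1\le h\le w-1$, the default rule is $\downarrow$. In any group we may instead give the first wire the rule $\leftarrow+\downarrow$, and the next $h-1$ wires the plaquette rule. This adds $u_t$ to the first $h$ wires of that group.
3. In row $\gamma_t+w$, the wires use $\downarrow$ and the rails are reset to zero.

The prefixes in step 2 form a basis of $\mathbb F_2^{w-1}$. We can therefore choose them so that these rows add, in total, $u_t$ times column $t$ of $B$. The last row of the strip then carries $\mathsf V$.

*Strip $i<0$, $j\ge0$.* The transposed construction, with $A$ in place of $B$, produces $\mathsf H$.

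*Region $i,j\ge0$.* The row $j=0$ uses $\downarrow$, and the rest of the column $i=0$ uses $\leftarrow$. All other sites use the plaquette rule. This gives (B1). Since $w^4$ is a rail, the top row carries $\mathsf V$ and the right column carries $\mathsf H$, as the neighbouring tiles require.

Finally, weight-one *terminal checks* require $\mathsf V=0$ along the top of the array and $\mathsf H=0$ along its right side.

Assign each rule to the plaquette having its site as upper-right corner. Assign each terminal check to its own plaquette just outside the array. Each plaquette then holds at most one check, so the Tanner graph has degree at most four. Each seed belongs to only two checks.

### 2. Interleaving

Take $\lambda$ layers, indexed by $(\alpha,\beta)\in\{0,\dots,s-1\}^2$. Place the site of layer $(\alpha,\beta)$ with global coordinates $(i,j)$ at $(si+\alpha,sj+\beta)$. Every check now fits in an $r\times r$ window.

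The $\lambda$ copies of a seed fill an $s\times s$ square. We force them to be equal by a path of weight-two checks, which keeps the degree at most four.

A codeword is then specified by a *message*, consisting of one vector $u$ per tile, subject to $2\lambda mM$ terminal checks. Therefore

$$n=\lambda M^2\ell^2,\qquad k\ge\kappa M^2-2\lambda mM,\qquad \frac kn\ge\frac{1-O(1/w)}{\lambda w^6}.\tag{B2}$$

### 3. Distance

We use a first-moment argument of Gilbert–Varshamov type. Choose $A$ and $B$ uniformly and independently for every tile and every layer. Put

$$K=\kappa+2\log_2M+2,\qquad \sigma_0=\Bigl(\frac{2\lambda m}{K}\Bigr)^2,\qquad \delta=\sqrt{\frac{2K}{\lambda m}}.$$

Call a tile *active* if its vector $u$ is nonzero. The number of messages with $\sigma$ active tiles is at most $(M^22^\kappa)^\sigma=2^{K\sigma}4^{-\sigma}$.

Fix such a message, without imposing the terminal checks. The vectors $Au$ and $Bu$, over all active tiles and all layers, are independent and uniform. The vectors $\mathsf H$ and $\mathsf V$ of the active tiles are their partial sums along rows and columns. They are therefore independent and uniform too.

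*Codewords have many active tiles.* If the active tiles occupy $\rho_1$ rows and $\rho_2$ columns, then $\rho_1\rho_2\ge\sigma$, so $\rho_1+\rho_2\ge2\sqrt\sigma$. The terminal checks hold with probability

$$2^{-\lambda m(\rho_1+\rho_2)}\le2^{-2\lambda m\sqrt\sigma},$$

which is at most $2^{-K\sigma}$ when $\sigma\le\sigma_0$. The probability that some nonzero codeword has at most $\sigma_0$ active tiles is thus at most $\sum_{\sigma\ge1}4^{-\sigma}=1/3$.

*Active tiles are almost half full.* Consider the $\lambda\sigma m^2$ sites of the active tiles whose two coordinates are wires. By (B1), their total weight is $(\lambda\sigma m^2-Y)/2$, where

$$Y=\sum_{\text{active tiles, layers}}\ \sum_{\text{wires } i}(-1)^{\mathsf V(i)}\sum_{\text{wires } j}(-1)^{\mathsf H(j)}.$$

Conditioned on all the $\mathsf H$, this is a sum of $\lambda\sigma m$ independent centred variables, each bounded by $m$ in absolute value. Hoeffding's inequality gives

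$$\Pr\bigl[Y\ge\delta\lambda\sigma m^2\bigr]\le e^{-\delta^2\lambda\sigma m/2}\le2^{-K\sigma}.$$

The probability that this event occurs for some nonzero message is again at most $1/3$.

Some choice of the matrices therefore avoids both failures. For that choice, every nonzero codeword has weight at least

$$d_w=\tfrac12(1-\delta)\lambda\sigma_0m^2=2\lambda^3w^{12}\bigl(1+O(1/w)\bigr).\tag{B3}$$

Given a large $d$, take the least $w$ with $d_w\ge d$. Then $d=d_w(1-O(1/w))$ and $w=\Theta(d^{1/12})$. Equations (B2) and (B3) yield

$$\frac{kd}{n}\ge\sqrt{2\lambda d}\,\bigl(1-O(1/w)\bigr)=(r-1)\sqrt{2d}\,\bigl(1-O(d^{-1/12})\bigr),$$

which is the lower bound in (8). ∎
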